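\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Toric Origami from Local Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cannas da Silva, Guillemin and
Pires that toric origami manifolds correspond bijectively to origami
templates. Near each orbit such a manifold is a product of planes and at
most one cylinder or M\"obius band. Existence follows by gluing these
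products in polar coordinates, and uniqueness by cutting off a hamiltonian
function. No orientability or coorientability is assumed. The only theorem
of symplectic geometry that we quote is the local normal form at an orbit.
\end{abstract}

\maketitle

\section{Introduction}

This paper returns to the classification of toric origami manifolds by
Cannas da Silva, Guillemin and Pires~\cite[Theorem~3.13]{CGP}. Roughly, an
\emph{origami form} is a closed 2-form that degenerates in the mildest way
along a hypersurface, the \emph{fold}, whose null leaves are the fibers of a
circle bundle. An \emph{origami template} is a finite family of Delzant
polytopes with some facets marked, singly or in pairs. The theorem says that
moment data give a bijection
\[
  \{\text{toric origami manifolds}\}/\text{isomorphism}
  \ \longrightarrow\ \{\text{origami templates}\}\ .
\]
For an empty fold this is Delzant's theorem~\cite{De}.

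The proof in~\cite{CGP} goes through surgery. The manifold is cut into
closed symplectic pieces, using the collar theorem of~\cite{CGW}. The
convexity theorem and Delzant's theorem are applied to the pieces, which are
then reassembled by radial blow-up. One has to show that both operations are
independent of choices and inverse to each other, extend this to
nonorientable manifolds through double covers, and invoke an equivariant
version of the outcome. A second approach, which also covers folds that do
not fibrate, is due to Lee~\cite{Le} for uniqueness in the orientable
four-dimensional case and to Hockensmith~\cite{Ho} in all dimensions.
Following Karshon and Lerman~\cite{KL}, Hockensmith develops fold maps of
manifolds with corners, folded reduction, an equivalence of categories with
principal bundles, and characteristic classes. He assumes that the fold is
coorientable, which excludes $\RR\mathbb{P}^{2n}$, for instance.

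From these last works we take the idea of working over the orbit space, but
we need it only as a topological space. In Section~\ref{sec:local} we show,
by flowing along one vector field, that near an orbit in the fold the
manifold splits off a cylinder or a M\"obius band. Both kinds of fold come
out of the same computation. In Section~\ref{sec:templates} we deduce that
the orbit space is a template with its paired facets glued. In
Section~\ref{sec:classification} we glue the local products over any
template, and we patch local isomorphisms two at a time with a cut-off
function.

Thus there is no surgery on the manifold, no folded Moser argument, no
passage to the orientation cover and no sheaf cohomology. Nor do we use the
convexity theorem or Delzant's theorem; the latter is proved along the way.
Apart from textbook facts on compact group actions and topology, we rely
only on the local normal form recalled as Theorem~\ref{thm:standard}. The
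sources of individual techniques are given where they are used. The other
results of~\cite{CGP}, on smaller tori, cobordism and cohomology, are not
treated here.

\section{Local Models}
\label{sec:local}

\subsection{Toric origami manifolds}

Let $G=\RR^n/2\pi\ZZ^n$, with Lie algebra $\fg=\RR^n$.

\begin{definition}
A closed 2-form $\omega$ on $M^{2n}$ is \emph{folded symplectic} if
$\omega^n$ is transverse to zero and the pullback of $\omega$ to the
\emph{fold} $Z=\{\omega^n=0\}$ has rank $2n-2$. It is \emph{origami} if the
kernel $V$ of this pullback is the vertical bundle of an oriented circle
bundle $\pi:Z\to B$ with $B$ compact.

A \emph{toric origami manifold} is a compact connected $M^{2n}$ with an
origami form, an effective $G$-action and an invariant map $\mu:M\to\fg^*$
satisfying $d\langle\mu,\xi\rangle=\imath_{\xi^\#}\omega$ for all
$\xi\in\fg$. An \emph{isomorphism}, of such manifolds or of invariant open
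subsets, is an equivariant diffeomorphism preserving $\omega$ and $\mu$.
\end{definition}

At $y\in Z$ the kernel of $\omega$ is a plane. It meets $T_yZ$ nontrivially,
so it contains $V_y$. The form, the action and the moment map descend to
$B$, which is symplectic. As a representation of the stabilizer $G_y$,
\[
  T_yM\simeq T_{\pi(y)}B\oplus V_y\oplus\nu_y\ ,
  \qquad\text{where } \nu_y=T_yM/T_yZ\ .
\]
We call the following standard fact \emph{rigidity}: if a compact Lie group
acts on a connected manifold, an element that fixes a point and acts
trivially on its tangent space acts trivially everywhere.

\subsection{Three surfaces}

Consider the plane $\CC$, the cylinder $\RR\times S^1$ with coordinates
$(t,u)$, and the M\"obius band obtained from the cylinder by identifying
$(t,u)$ with $(-t,-u)$. The circle rotates each of them, and each has an
equivariant map $z$ to $\CC$: the identity for the plane, and $z=tu$ for the
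other two. (This is the two-dimensional case of the blow-up map
of~\cite{CGP}.) Give each surface the pullback by $z$ of
$d\theta\wedge r\,dr$, so that $|z|^2/2$ is a moment map. On the cylinder
and on the band this form is $d\arg u\wedge t\,dt$, and it folds along $t=0$.

\begin{definition}
Choose a basis $v_1,\dots,v_n$ of $\ZZ^n$ and affine functions
$\ell_j=\langle\,\cdot\,,v_j\rangle-c_j$ on $\fg^*$. A \emph{model} is a
product $X=\Sigma_1\times\dots\times\Sigma_n$ of the surfaces above, at most
one of which is not a plane. The element $\exp(\sum\theta_jv_j)$ rotates
$\Sigma_j$ by $\theta_j$, and the moment map is given by
$\ell_j\circ\mu=|z_j|^2/2$.
\end{definition}

\begin{theorem}[\cite{GS,Ma}; see {\cite[Appendix~B]{KL}}]
\label{thm:standard}
Let a $k$-torus act effectively, with a moment map, on a connected
symplectic $2k$-manifold. Then every orbit has an invariant neighborhood
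isomorphic to an open subset of a model $\CC^k$. In particular, all
stabilizers are connected.
\end{theorem}

The usual statement also has factors $T^*S^1$. Near its zero section such a
factor is an annulus in $\CC$, up to a constant in the moment map.

\subsection{Normal form at the fold}

Let $M$ be a toric origami manifold, $Z'$ a component of its fold and
$B'=\pi(Z')$. That the null fibers are orbits of a circle in $G$ was
observed in~\cite[\S3.2]{CGP}. We prove a more precise statement.

\begin{lemma}
\label{lem:circle}
The kernel of the $G$-action on $B'$ is a circle $S$. All points $y\in Z'$
have the same stabilizer $\Gamma$ in $S$, and $\Gamma$ acts faithfully on
$\nu_y$. Hence $\Gamma$ is $\{1\}$ or $\{\pm1\}$, and the fibers of
$Z'\to B'$ are the $S$-orbits.
\end{lemma}

\begin{proof}
Let $\xi\in\fg$ generate a dense subgroup of $G$. A maximum point $b$ of
$\langle\mu,\xi\rangle$ on $B'$ is fixed by $G$. Let $L$ be the identity
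component of the stabilizer of a point $x$ of the circle $\pi^{-1}(b)$, so
$\dim L\geq n-1$. Being compact and connected, $L$ acts trivially on the
lines $V_x$ and $\nu_x$. By rigidity it acts faithfully on $T_bB$. A torus
in $\mathrm{Sp}(T_bB)$ has dimension at most $n-1$, so $\dim L=n-1$, and $L$
and $G$ have the same image in that group. Therefore $G=S\times L$, where
$S$ is the kernel of the representation on $T_bB$. Thus $S\simeq G/L$ is a
circle, and by rigidity it is the kernel of the action on $B'$.

Suppose $g\in S$ fixes $y\in Z'$. It acts trivially on $T_{\pi(y)}B$. It
also acts trivially on $V_y$, because the connected group $S$ preserves the
fiber and hence its orientation. By rigidity $g$ fixes all of $Z'$, and if
it acts trivially on $\nu_y$ as well, then $g=1$.
\end{proof}

The next argument adapts the classical inductive proof of Darboux's theorem.

\begin{proposition}
\label{prop:local}
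Every orbit in a toric origami manifold has an invariant neighborhood
isomorphic to an open subset of a model.
\end{proposition}

\begin{proof}
By rigidity $G$ acts effectively on each component of $M\smallsetminus Z$,
so Theorem~\ref{thm:standard} applies there. Let $y\in Z'$, with $S$ and
$\Gamma$ as above.

Let $v\in\ZZ^n$ be a primitive generator of $S$. Along $Z'$ the vector field
$v^\#$ spans $V\subset\ker\omega$. So, for a suitable constant $c$, the
function $f=\langle\mu,v\rangle-c$ and its differential vanish on $Z'$.
Locally $f=as^2$, with $s$ a defining function of $Z'$. Since
\[
  n\,df\wedge\omega^{n-1}=\imath_{v^\#}\omega^n
\]
vanishes only to first order, $a\neq0$ on $Z'$. Replacing $v$ by $-v$ if
necessary, we have $a>0$.

Let $K$ be the identity component of $G_y$. The group $G_y/\Gamma$ is the
stabilizer of $\pi(y)$ in $G/S$, which is connected by
Theorem~\ref{thm:standard} for $B'$. Hence $G_y=\Gamma K$. Also
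$K\cap S=\{1\}$, since $K$ acts trivially on $\nu_y$. We may therefore write
$G=S\times H$ with $H\supset K$ a subtorus. By the slice theorem, the orbit
of $y$ has a neighborhood
\[
  G\times_{G_y}D=S\times_\Gamma Y\ ,\qquad Y=H\times_KD\ ,
\]
where $D$ is a disc. The map $\pi$ identifies $N=Y\cap Z'$ with an open
subset of $B'$, so $N$ is a hypersurface in $Y$ on which $\omega$ is
symplectic. In what follows we shrink $Y$ and $N$ around $H\cdot y$ as
needed.

Since $K$ acts trivially on $\nu_y$, the hypersurface $N$ has two sides,
each preserved by $H$. Put $t=\sqrt{2f}$ on one side and $t=-\sqrt{2f}$ on
the other. This is a smooth $H$-invariant defining function for $N$. The
kernel of $\omega|_Y$ is a line field transverse to $N$; let $\zeta$ be its
section with $dt(\zeta)=1$. The flow of $\zeta$ identifies $Y$ with
$(-\e,\e)\times N$. As $\omega|_Y$ is closed and annihilated by $\zeta$, it
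becomes the pullback of $\omega|_N$. The group $H$ preserves $\zeta$, so it
acts on the second factor only. If $-1\in\Gamma$, then $-1$ fixes $N$ and
reverses $t$ and $\zeta$, so it acts by $t\mapsto-t$.

Because $\imath_{v^\#}\omega=df=t\,dt$, the pullback of $\omega$ to
$S\times Y$ is
\[
  d\theta\wedge t\,dt+\omega|_N\ .
\]
So $S\times_\Gamma Y$ is the product of $N$ with the part $|t|<\e$ of the
cylinder if $\Gamma=\{1\}$, or of the M\"obius band if $\Gamma=\{\pm1\}$.
Now apply Theorem~\ref{thm:standard} to the $H$-action on $N$. The form and
the action determine the moment map up to a constant, which is absorbed in
the $c_j$.
\end{proof}

\section{Origami Templates}
\label{sec:templates}

\subsection{Templates and creased spaces}

A cone $C=\{\ell_1\geq0,\dots,\ell_n\geq0\}$, with the $\ell_j$ as in a
model, is called \emph{unimodular}. A polytope in $\fg^*$ is \emph{Delzant}
if its cone at each vertex is unimodular.

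\begin{definition}[\cite{CGP}]
An \emph{origami template} $(\cP,\cF)$ consists of Delzant polytopes
$\cP=(\Delta_1,\dots,\Delta_m)$ in $\fg^*$, with $m\geq1$ and repetitions
allowed, and a set $\cF$ of single facets and pairs of facets of these
polytopes, such that:
\begin{itemize}
\item[(a)] paired facets are equal as subsets of $\fg^*$, and their two
polytopes coincide in a neighborhood of that subset;
\item[(b)] no facet occurs twice in $\cF$, and the facets of any one
$\Delta_i$ that occur in $\cF$ are pairwise disjoint;
\item[(c)] gluing $\bigsqcup\Delta_i$ along the paired facets gives a
connected space $W(\cP,\cF)$.
\end{itemize}
Templates that differ by renumbering the polytopes are identified.
\end{definition}

The orbit space of a toric origami manifold, or of a model, carries the map
$\psi$ induced by $\mu$ and the subset $R=Z/G$, which we call the
\emph{crease}. For a model with cone $C$ there are three cases:
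\begin{center}
\begin{tabular}{lll}
factors & orbit space & crease\\ \hline
all planes & $C$ & empty\\
$\Sigma_j$ a cylinder & two copies of $C$ glued along $\ell_j=0$ & $\ell_j=0$\\
$\Sigma_j$ a M\"obius band & $C$ & $\ell_j=0$
\end{tabular}
\end{center}
In each case $\psi$ is the inclusion on each copy of $C$.

\begin{definition}
A \emph{creased space} is a compact connected Hausdorff space $W$, with a
subset $R$ and a map $\psi:W\to\fg^*$, that is covered by charts. A
\emph{chart} is a homeomorphism, respecting $R$ and $\psi$, from an open
subset of $W$ to an open subset of the orbit space of a model. An
\emph{isomorphism} of creased spaces is a homeomorphism respecting $R$ and
$\psi$.
\end{definition}

By Proposition~\ref{prop:local}, the orbit space of a toric origami manifold
is a creased space. So is $W(\cP,\cF)$, with the union of the facets
occurring in $\cF$ as crease. Indeed, near any of its points $\Delta_i$
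coincides with a unimodular cone, by~(b) at most one facet through the point
occurs in $\cF$, and if that facet is paired then by~(a) the same cone
serves for the other polytope.

\subsection{Recovering the polytopes}

The following is an easy case of the local-to-global convexity principle
of~\cite{CDM,BK}, which goes back to Tietze and Nakajima.

\begin{lemma}
\label{lem:convex}
Let $P$ be a compact connected Hausdorff space. Suppose $\psi:P\to\RR^n$
maps a neighborhood of each point homeomorphically onto a relatively open
subset of a closed convex set. Then $\psi$ is injective and $\psi(P)$ is
convex.
\end{lemma}

\begin{proof}
Measure a path in $P$ by the length of its image, and let $d(p,q)$ be the
infimum over paths from $p$ to $q$. It is finite because $P$ is connected.
For small $r$, the point $p$ has a compact neighborhood that $\psi$
identifies with the points of a convex set at distance at most $r$ from
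$\psi(p)$. A path from $p$ that leaves this neighborhood has length at least
$r$. So $d$ is a metric inducing the topology of $P$. By the
Arzel\`a--Ascoli theorem, any $p$ and $q$ are joined by a shortest path. By
local convexity its image is locally straight, hence is a segment of length
$d(p,q)$ from $\psi(p)$ to $\psi(q)$. Both claims follow.
\end{proof}

\begin{proposition}
\label{prop:template}
Every creased space $W$ is isomorphic to $W(\cP,\cF)$ for exactly one
template $(\cP,\cF)$.
\end{proposition}

\begin{proof}
A \emph{side} at $w\in W$ is a local component of $W\smallsetminus R$ at
$w$. There are two sides on the seam of a doubled cone and one elsewhere.
Let $\widehat W$ be the space of points with a chosen side; over a chart it
is an open subset of $C$ or of $C\sqcup C$. It is Hausdorff and proper over
$W$, so it is compact and has finitely many components.

By Lemma~\ref{lem:convex}, $\psi$ maps each component homeomorphically onto
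a compact convex set $\Delta_i$. Near each of its points $\Delta_i$
coincides with a unimodular cone. It therefore has finitely many extreme
points and is a Delzant polytope.

The preimage of $R$ in $\Delta_i$ is locally either empty or a single facet,
so it is a union of pairwise disjoint facets. Changing sides, where there
are two, is a continuous involution of the preimage of $R$ in $\widehat W$.
It permutes these facets and preserves $\psi$. Since $\psi$ is injective on
each polytope, each of the facets is either fixed pointwise or exchanged
with an equal facet of another polytope. Let $\cF$ consist of these single
facets and pairs. Then (b) holds, and (a) holds because both halves of a
doubled cone have the same image. Finally $W\simeq W(\cP,\cF)$, which
gives~(c).

Applied to $W(\cP,\cF)$, this procedure returns $(\cP,\cF)$. Hence the
template is unique.
\end{proof}

From now on we regard the polytopes $\Delta_i$ as subsets of $W$.

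\section{Classification}
\label{sec:classification}

\subsection{Existence}

We build the manifold by completing a trivial $G$-bundle over the interiors
of the polytopes. This is a version in polar coordinates of the collapsing
constructions in~\cite{DJ,KL,Ho}.

\begin{proposition}
\label{prop:existence}
Every creased space $W$ is the orbit space of a toric origami manifold $M_W$
such that every chart of $W$ lifts to an isomorphism from an open subset of
$M_W$ to an open subset of the corresponding model.
\end{proposition}

\begin{proof}
For each chart $U\to X/G$, let $X_U\subset X$ be the preimage of $U$. Let
$W^\circ$ be the union of the interiors of the polytopes. Each orbit over
$U\cap W^\circ$ is free and contains exactly one point at which all the
$z_j$ are real and positive. This identifies a dense open subset of $X_U$
with $(U\cap W^\circ)\times G$. The $G$-coordinate is
$\exp(\sum\theta_jv_j)$ with $\theta_j=\arg z_j$, and the form is
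\[
  \sum_j d\theta_j\wedge d\langle\psi,v_j\rangle\ ,
\]
which does not depend on the basis. So for two charts we get an isomorphism
between the parts of $X_U$ and $X'_{U'}$ over $U\cap U'\cap W^\circ$. We
claim that it extends smoothly over every $w\in U\cap U'$.

The $\ell_j$ that vanish at $\psi(w)$ are the primitive defining functions
of the facets through $w$. The corresponding factor is a cylinder if the
facet is paired, a M\"obius band if it is single, and a plane if it does not
occur in $\cF$. After renumbering, therefore, the same set $J$ indexes these
functions in both charts, and $\ell'_j=\ell_j$, $v'_j=v_j$ and
$\Sigma'_j=\Sigma_j$ for $j\in J$. From
$\sum\theta_jv_j=\sum\theta'_jv'_j$ we see that the angles
\[
  \theta'_k\quad(k\notin J)\qquad\text{and}\qquad
  \theta'_j-\theta_j\quad(j\in J)
\]
are integer combinations of the $\theta_k$ with $k\notin J$. They are thus
smooth near the orbit over $w$. For $k\notin J$, the $k$th component of our
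map has polar coordinates $\sqrt{2\ell'_k\circ\mu}>0$ and $\theta'_k$, which
are smooth. For $j\in J$, the $j$th component is the rotation of $\Sigma_j$
by $\theta'_j-\theta_j$, followed by $(t,u)\mapsto(-t,-u)$ if $\Sigma_j$ is
a cylinder whose sides the charts label oppositely. This proves the claim.

By density the extensions are isomorphisms covering the identity of
$U\cap U'$, and they satisfy the cocycle condition. Glue all the $X_U$ to
obtain $M_W$. Its projection to $W$ is locally the orbit map of a model, so
$M_W$ is Hausdorff, compact and connected. It has a folded symplectic form
and an effective action with a moment map.

Each component of the fold lies over one element of $\cF$. Let $S$ be the
circle generated by the normal to that facet. In every chart meeting the
facet, $S$ rotates the cylinder or M\"obius factor. So $S$ or $S/\{\pm1\}$,
respectively, acts freely on the component, with the null leaves as orbits.
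Hence the form is origami.
\end{proof}

\subsection{Automorphisms}

Let $M$ be a toric origami manifold with orbit space $W$. For $U\subset W$
open, write $M_U$ for its preimage. An isomorphism \emph{over $U$} is one
that is defined on $M_U$ and induces the identity of $U$.

In the symplectic case, the description of automorphisms by hamiltonian
functions underlies the sheaf-theoretic proof of Delzant's theorem by Lerman
and Tolman~\cite{LT}. The smoothness of the map $g$ below is a case of a
theorem of Haefliger and Salem~\cite{HS}; see also~\cite[\S6]{KK}. Here an
integral formula gives it directly.

\begin{lemma}
\label{lem:auto}
Let $\xi:M_U\to\fg$ and $h:M_U\to\RR$ be smooth and invariant, with
\begin{equation}
\label{eq:ham}
  \langle d\mu,\xi\rangle=dh\ .
\end{equation}
Then $\phi_\xi(x)=\exp(\xi(x))\cdot x$ is an automorphism over $U$. If $U$
is simply connected, every automorphism over $U$ is of this form.
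\end{lemma}

\begin{proof}
For any smooth invariant $\xi$, the map $\phi_\xi$ is an equivariant
diffeomorphism with inverse $\phi_{-\xi}$. Its derivative sends $a\in T_xM$
to the translate of $a+(d\xi(a))^\#$ by $\exp\xi(x)$. Orbits are isotropic,
so the moment map equation gives
\begin{equation}
\label{eq:pullback}
  \phi_\xi^*\omega=\omega+\sum_j d\xi_j\wedge d\mu_j
  =\omega+d\langle d\mu,\xi\rangle\ .
\end{equation}
This proves the first statement.

Let $\phi$ be an automorphism over $U$. On the dense set over
$U\cap W^\circ$ we have $\phi(x)=g(x)\cdot x$, where $g$ is an invariant map
to $G$. In a model its components are $A_j/z_j$, with $A_j=z_j\circ\phi$. We
check that these extend smoothly across $z_j=0$. On a cylinder or a M\"obius
band, $z_j=tu$ and $A_j$ vanishes along $t=0$, so $A_j$ is divisible by
$z_j$. On a plane, write $z=z_j$ and $A=A_j$, and treat the other variables
as parameters. Equivariance says $A(e^{i\theta}z)=e^{i\theta}A(z)$, so
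$zA_z-\bar zA_{\bar z}=A$. Hence
$\frac{d}{dr}\big(rA(rz)\big)=2rz\,A_z(rz)$, and
\[
  \frac{A(z)}{z}=\int_0^1 2r\,A_z(rz)\,dr
\]
is smooth. Thus $g$ extends to a smooth invariant map $M_U\to G$.

If $U$ is simply connected, the induced map $U\to G$ lifts to $\fg$, so
$\phi=\phi_\xi$ with $\xi$ smooth and invariant. By~\eqref{eq:pullback} the
form $\langle d\mu,\xi\rangle$ is closed. It restricts to zero on orbits, so
it has a primitive on a tubular neighborhood of each orbit, and that
primitive is invariant. These primitives are functions on open subsets of
$U$ with locally constant differences. Since $U$ is simply connected, they
can be adjusted by constants to give a global $h$.
\end{proof}

By a \emph{cell} we mean a convex polytope, of any dimension, contained in
one of the $\Delta_i\subset W$.

\begin{lemma}
\label{lem:extend}
Let $\phi$ be an automorphism over a neighborhood $U$ of a cell $Q$. Then
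some automorphism over $W$ equals $\phi$ over a neighborhood of $Q$ and is
the identity outside $M_U$.
\end{lemma}

\begin{proof}
As $Q$ is a contractible subpolyhedron of $W$, we may shrink $U$ to be
contractible. Then $\phi=\phi_\xi$, with $\xi$ and $h$ as
in~\eqref{eq:ham}.

There is a function $\rho$ on $W$ that is supported in $U$, equals $1$ near
$Q$, and is locally a smooth function of $\psi$. Indeed, $\psi$ has finite
fibers, so each $w\in Q$ has an open neighborhood $O$ with
$\overline O\subset U$ and $\psi(w)\notin\psi(\partial O)$. Choose
$\chi\in C^\infty(\fg^*)$ equal to $1$ near $\psi(w)$ and to $0$ near
$\psi(\partial O)$. Let $\rho_w$ be $\chi\circ\psi$ on $O$ and $0$
elsewhere. By compactness we may take $\rho=1-\prod(1-\rho_w)$, the product
being over finitely many $w$.

By the chain rule, on $M$ we have locally $d\rho=\langle d\mu,\eta\rangle$
with $\eta$ smooth, invariant and $\fg$-valued. Since $\mu$ is a submersion
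on a dense set, $\eta$ is unique. It is therefore globally defined, and it
vanishes where $\rho$ is locally constant. Now
\[
  \langle d\mu,\ \rho\xi+h\eta\rangle=d(\rho h)\ .
\]
Extend $\rho\xi+h\eta$ and $\rho h$ by zero and apply Lemma~\ref{lem:auto}.
\end{proof}

\subsection{Uniqueness}

We patch local isomorphisms two at a time, in the manner of Cousin's
subdivision argument in complex analysis.

\begin{proposition}
\label{prop:unique}
Let $M$ be a toric origami manifold. Every isomorphism of creased spaces
$M/G\to W$ lifts to an isomorphism $M\to M_W$.
\end{proposition}

\begin{proof}
Identify $M/G$ with $W$. Call a compact subset of $W$ \emph{good} if $M$ and
$M_W$ are isomorphic over some neighborhood of it. Points are good, by
Propositions~\ref{prop:local} and~\ref{prop:existence}. We claim:
\begin{quote}
\emph{If $Q_1$ and $Q_2$ are good and $Q_1\cap Q_2$ is a finite disjoint
union of cells, then $Q_1\cup Q_2$ is good.}
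\end{quote}
Let $\phi_i$ be an isomorphism from $M$ to $M_W$ over $U_i\supset Q_i$.
Apply Lemma~\ref{lem:extend} to $\phi_2^{-1}\phi_1$ on disjoint
neighborhoods of the cells, and compose the results. We get an automorphism
$\alpha$ of $M$ over $W$ with $\phi_2\alpha=\phi_1$ over an open
neighborhood $O\subset U_1\cap U_2$ of $Q_1\cap Q_2$. The disjoint compact
sets $Q_i\smallsetminus O$ have disjoint open neighborhoods
$O_i\subset U_i$. Then $\phi_1$ over $O\cup O_1$ and $\phi_2\alpha$ over
$O\cup O_2$ fit together, which proves the claim.

By the Lebesgue number lemma, a fine enough grid of hyperplanes cuts
$\Delta_i$ into good cells. When a cell is cut by a hyperplane, the two
halves meet in a cell. Undoing the cuts one at a time, we see from the claim
that $\Delta_i$ is good. By condition~(b), $\Delta_i$ meets
$\Delta_1\cup\dots\cup\Delta_{i-1}$, inside $W$, in a disjoint union of
facets. By the claim and induction on $i$, the whole of $W$ is good.
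\end{proof}

\subsection{The classification theorem}

\begin{theorem}[{\cite[Theorem~3.13]{CGP}}]
\label{thm:main}
For a toric origami manifold $M$, let $\cP$ consist of the moment images of
the closures of the components of $M\smallsetminus Z$. Let $\cF$ record the
moment image of each component of $Z$, as a facet of the one or two adjacent
members of $\cP$. Then $(\cP,\cF)$ is an origami template, and
$M\mapsto(\cP,\cF)$ is a bijection from isomorphism classes of
$2n$-dimensional toric origami manifolds to $n$-dimensional origami
templates.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:local}, $M/G$ is a creased space. The map
$M\mapsto M/G$ on isomorphism classes is surjective by
Proposition~\ref{prop:existence} and injective by
Proposition~\ref{prop:unique}. By Proposition~\ref{prop:template},
isomorphism classes of creased spaces correspond bijectively to templates.
Since $G$ is connected, the components of $M\smallsetminus Z$ and of $Z$ are
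the preimages of the components of $W\smallsetminus R$ and of $R$. The
former have the $\Delta_i$ as closures, and the latter are the elements of
$\cF$. So the template of $M/G$ is the one in the statement.
\end{proof}

\begin{remark}
The oriented form of the theorem in~\cite{CGP} follows too. An orientation
of $M\smallsetminus Z$ amounts to a sign for $\omega^n$ on each component,
that is, to an orientation of each $\Delta_i$. Since $\omega^n$ vanishes
transversally, it extends to $M$ exactly when the sign changes across $Z$
everywhere. This means that $\cF$ has no single facets and that paired
facets belong to oppositely oriented polytopes. By
Proposition~\ref{prop:unique}, an identification of such oriented templates
lifts to an isomorphism, which then preserves orientation.
\end{remark}

\end{document}
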